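\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}

\begin{center}
{\Large\bf Universality of Domain Growth in Model C:\\[3pt]
From a Random Quench to Curvature Flow}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We study the ordering of a two-dimensional binary mixture in
\textit{Model C}, which couples the nonconserved staggered magnetization to the
conserved composition. Simulations have suggested that the growth law and the
scaling functions do not depend on the composition. We prove this universality in
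the limit of weak initial noise, for every composition in the single-phase ordered
region. Domain walls form on the nodal lines of a Gaussian field and then move by
curvature, through all extinctions of domains. The limiting random pattern is the
same for all compositions and all coefficients of the model, and it starts from the
Ohta-Jasnow-Kawasaki correlation function. After the walls have formed, the
parameters affect the pattern only through one mobility $M$, which we obtain
exactly. The spacing between simply connected domains of the limiting pattern lies
between two universal multiples of $(Mt)^{1/2}$, with $t$ counted from the formation
of the walls. Each wall keeps a segregation layer at all times, and the drag of this
layer determines $M$.
\end{abstract}

\section{Introduction}\label{sec1}

A binary mixture quenched below its order-disorder temperature breaks up into
domains of two equivalent ordered states. If the order parameter is the only slow
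field, the walls between these domains move by curvature, and the domain size obeys
the \textit{Allen-Cahn} law $L\sim t^{1/2}$~\cite{ac,bray}. The correlation function
is then well approximated by the \textit{Ohta-Jasnow-Kawasaki} (OJK) form~\cite{ojk}
\begin{equation}\label{ojk}
C_{\rm OJK}(r,t)=\frac{2}{\pi}\sin^{-1}\big(e^{-r^2/L^2}\big).
\end{equation}
An alloy has a second slow field, its composition. The coupled kinetics is known as
\textit{Model C}~\cite{hh}.

The role of the composition has mainly been examined by simulation. Porta and
Cast\'an~\cite{pc} measured effective exponents between $0.4$ and $0.5$ in
off-stoichiometric lattice mixtures. Elder \textit{et al.}~\cite{elder} predicted the
exponent $1/2$ for quenches of Model C into the ordered region. Kockelkoren and
Chat\'e~\cite{kc} confirmed this numerically, and found the exponent $1/3$ in the
region of order-disorder coexistence. Das, Saha-Dasgupta and Puri~\cite{dsp}
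simulated the Ising antiferromagnet with spin-exchange kinetics, as well as a Model C
derived from it. They concluded that both the $t^{1/2}$ law and the scaling functions
are independent of the composition. They ascribed the slower transients of asymmetric
mixtures to a temporary wetting of the walls, which lowers the surface tension.

There is also a formal theory of a single wall. Cahn~\cite{cahn} described the drag
exerted by solute on a moving boundary. Krzanowski and Allen~\cite{ka} calculated
this drag for diffuse antiphase boundaries, and Umantsev~\cite{um} treated its thermal
analogue. Sarfati \textit{et al.}~\cite{stw} recently derived fluctuating interface
equations for Model C. The drag mechanism that appears below is due to this line of
work.

Rigorous results are available when the conserved field is absent. The Allen-Cahn
equation converges to mean curvature flow~\cite{ess,dms}, and Fischer, Laux and
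Simon~\cite{fls} gave a relative-energy proof for data that already contain
equilibrated walls. The closest earlier result to ours is that of Hairer, L\^e and
Rosati~\cite{hlr}. They started the Allen-Cahn equation from weak noise, and showed
that walls form on the nodal set of the Bargmann-Fock Gaussian field and then move by
mean curvature. Model C has no comparison principle. Moreover, its conserved field is
not a small perturbation, since it changes the wall velocity at leading order. We know
of no earlier proof that a quench of Model C leads to curvature flow.

Three questions therefore remain open. Is the morphology exactly independent of the
composition, or only to numerical accuracy? How does the growth rate depend on the
composition? Do the walls eventually shed the segregated material? We answer them for
the Model C equations of Ref.~\cite{dsp} in $d=2$, in the limit of weak initial noise,
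throughout the single-phase ordered region. We prove the following:\\
1. The rescaled domain pattern converges to one random process, which does not depend
on the composition or on any coefficient of the model. Hence all correlation functions
are universal.\\
2. The time scale of this process is set by an explicit mobility $M$. The spacing of
its simply connected domains obeys upper and lower bounds of order $(Mt)^{1/2}$.\\
3. The walls keep a fixed segregation layer at all times. The slowing down is caused by
the drag of this layer.

The paper has the following plan. Section~\ref{sec2} describes the model
(Sec.~\ref{sec21}) and states the results (Sec.~\ref{sec22}). Section~\ref{sec3}
treats the formation of the walls, and Sec.~\ref{sec4} treats their motion and
completes the proofs. Section~\ref{sec5} contains a summary and the limitations of our
results.

\section{Coarse-Grained Model and Its Universal Limit}\label{sec2}
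\subsection{Model and Details of the Quench}\label{sec21}

The dimensionless equations of Ref.~\cite{dsp} for the staggered magnetization $m$ and
the composition $\psi$ are
\begin{equation}\label{model}
m_t=\Delta m+m-m^3+2\alpha m\psi-\alpha\beta m\psi^2,\qquad
\psi_t=\Gamma\Delta\big(\psi-m^2+\beta\psi m^2\big),
\end{equation}
with $\alpha,\beta,\Gamma>0$. For a quench at composition $\psi_m$, we put
$p=\psi-\psi_m$ and
\[
\lambda=1+2\alpha\psi_m-\alpha\beta\psi_m^2,\qquad b=1-\beta\psi_m,\qquad
\gamma=2\alpha b^2,\qquad a=a(m)=1+\beta m^2 .
\]
Then Eq.~\eqref{model} becomes
\begin{equation}\label{grad}
m_t=\Delta m-F_m,\qquad p_t=\Gamma\Delta\nu,\qquad F_p=\alpha\nu,
\end{equation}
where
\[
F(m,p)=\tfrac14(m^2-\lambda)^2-\alpha b\,p\,(m^2-\lambda)+\tfrac12\alpha a p^2,\qquad
\nu=ap-b(m^2-\lambda).
\]
The free energy is $E=\int e$, with $e=\frac12|\nabla m|^2+F$. Completing the square
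gives
\begin{equation}\label{square}
F=W(m)+\frac{\alpha\nu^2}{2a},\qquad p=P(m)+\frac{\nu}{a},\qquad
W=\frac{(m^2-\lambda)^2}{4}\Big(1-\frac{\gamma}{a}\Big),\qquad
P=\frac{b(m^2-\lambda)}{a}.
\end{equation}
We assume throughout that
\begin{equation}\label{hyp}
\lambda>0,\qquad \gamma<1 .
\end{equation}
Then $F\ge0$, and its only zeros are the nondegenerate minima
$(m,p)=(\pm\sqrt\lambda,0)$.

Condition \eqref{hyp} describes the single-phase ordered region. For $\lambda\le0$
there is no ordered state at composition $\psi_m$. For $\gamma>1$ we have $W(0)<0$.
Converting a small volume fraction $x$ into the disordered state $(0,P(0))$, at fixed
total composition, then changes the bulk free energy density by $xW(0)+O(x^2)<0$. So
the uniformly ordered state is no longer the equilibrium.

We write $W=G^2/2$ with the smooth signed root
$G=(\lambda-m^2)\sqrt{(a-\gamma)/2a}$. A planar equilibrium wall satisfies $m_z=G(m)$
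and $p=P(m)$. Its surface tension $\sigma$ and its segregation strength
$\Lambda=\int p^2\,dz$ define a mobility $M$:
\begin{equation}\label{mob}
\sigma=\int_{-\sqrt\lambda}^{\sqrt\lambda}G\,dm,\qquad
\Lambda=\int_{-\sqrt\lambda}^{\sqrt\lambda}\frac{P^2}{G}\,dm,\qquad
\frac1M=1+\frac{\alpha\Lambda}{\Gamma\sigma}.
\end{equation}

Next we specify the quench. Fix $R>0$, and let $\ell\to\infty$ with $R\ell$ an integer.
We solve Eq.~\eqref{model} on the periodic square of side $R\ell$, starting from
\begin{equation}\label{data}
m(x,0)=\eta\sum_j\omega_j\,\varrho(x-j),\qquad
p(x,0)=\eta\sum_j\omega'_j\,\varrho(x-j),\qquad \eta=\ell e^{-\lambda\ell^2}.
\end{equation}
Here $j$ runs over the integer sites, and $\varrho$ is a smooth, compactly supported
bump of integral one. The $\omega_j=\pm1$ are independent fair signs, and the
$\omega_j'\in[-1,1]$ are arbitrary. Thus both fields start with microscopic noise of
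amplitude $\eta\to0$. The length $\ell\simeq(\lambda^{-1}\ln\eta^{-1})^{1/2}$ is the
diffusion length at the time when this noise has grown to order one. The choice of
scales follows Ref.~\cite{hlr}.

\subsection{Detailed Results}\label{sec22}

Let $\T=\mathbb R^2/R\mathbb Z^2$. Let $g$ be the centered Gaussian field on $\T$ with
covariance $(8\pi)^{-1}\sum_{n\in\mathbb Z^2}e^{-|x+Rn|^2/8}$. Almost surely, zero is a
regular value of $g$ (Bulinskaya's lemma). So $\Sigma_0=\{g=0\}$ is a finite union of
disjoint smooth closed curves. Let $\Sigma_\tau$ be their evolution with normal
velocity equal to the curvature, and let $|\Sigma_\tau|$ be its length.

We use the following known facts~\cite{gh,gr1,gr2}. The curves stay smooth, embedded
and disjoint. A noncontractible curve exists forever. A contractible curve that
initially encloses area $A$ encloses area $A-2\pi\tau$ at time $\tau$. It shrinks to a
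point, with length tending to zero, at $\tau=A/2\pi$, and is then removed. We denote by
$\chi(x,\tau)=\pm1$ the pattern that starts from $\operatorname{sgn}g$ and has walls
$\Sigma_\tau$. Its law involves none of $\alpha,\beta,\Gamma,\psi_m$.

\begin{theorem}
Assume \eqref{hyp}. The signs $\omega_j$, for all $\ell$, and the field $g$ can be
realized on one probability space so that the following holds almost surely. For every
$\tau>0$, at the time $t=\ell^2(1+\tau/M)$ and as $\ell\to\infty$,
\begin{gather}
m(\ell\,\cdot\,,t)\to\sqrt\lambda\,\chi(\cdot,\tau)\quad\text{in }L^2(\T),\label{t1}\\
\frac{E(t)}{\ell}\to\sigma|\Sigma_\tau|,\qquad
\frac1\ell\int(\psi-\psi_m)^2\,dx\to\Lambda|\Sigma_\tau|.\label{t2}
\end{gather}
\end{theorem}

\begin{corollary}
(i) All spatially averaged correlation functions of $m/\sqrt\lambda$, at one or several
times, converge in the variables $(x/\ell,\tau)$ to those of $\chi$. As $\tau\to0$ and
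then $R\to\infty$, the equal-time two-point function of $\chi$ tends to the OJK
function \eqref{ojk} with $L^2=8$.

(ii) Let $n(\tau)$ be the mean number of simply connected domains of
$\chi(\cdot,\tau)$. There are absolute constants $c_0,\tau_0>0$ such that
$c_0/\tau\le n(\tau)/R^2\le1/(2\pi\tau)$ for $\tau\ge\tau_0$ and $R\ge R_0(\tau)$. In
the original units, the spacing $L=\ell R/\sqrt{n}$ of these domains therefore satisfies
\begin{equation}\label{law}
2\pi M\,(t-\ell^2)\le L^2\le c_0^{-1}M\,(t-\ell^2).
\end{equation}
\end{corollary}

Written out, the mobility in Eq.~\eqref{mob} is
\begin{equation}\label{mob2}
\frac1M=1+\frac{\gamma}{\Gamma}\;
\frac{\int_0^{\sqrt\lambda}(\lambda-m^2)\,a^{-3/2}(a-\gamma)^{-1/2}\,dm}
{\int_0^{\sqrt\lambda}(\lambda-m^2)\,a^{-1/2}(a-\gamma)^{1/2}\,dm}.
\end{equation}
Thus $M<1$ whenever $\gamma>0$. A lower surface tension does not by itself slow the
walls: $\sigma$ is independent of $\Gamma$, while $M\to1$ as $\Gamma\to\infty$. The
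delay comes from transporting the segregation layer, which by Eq.~\eqref{t2} never
leaves the walls.

Let us compare condition \eqref{hyp} with the parameters of Ref.~\cite{dsp}. Since
$\beta\lambda=\alpha+\beta-\gamma/2$, the Theorem covers \emph{every} composition that
orders whenever $\alpha+\beta\le1/2$. The Bragg-Williams coefficients derived in
Ref.~\cite{dsp} give $\alpha+\beta=3(T_c-T)/(T_c+T)$, where $T_c$ is the mean-field
transition temperature of the symmetric mixture. All ordering compositions are
therefore covered for $\frac57T_c\le T<T_c$. The simulations in that paper used instead
$\alpha=\beta=1$ and $\psi_m\le0$. These values give $\gamma\ge2$, which lies outside
the single-phase region of Eq.~\eqref{model}, and the Theorem does not apply to them.

\section{Early Stages and Formation of Domain Walls}\label{sec3}

We write $A\lesssim A'$ or $A=O(A')$ when $|A|\le CA'$ with $C$ independent of $\ell$.
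Constants may depend on the parameters, on $R$ and on the realization. Unmarked norms
are $L^2$ norms, and $\langle y\rangle=(1+y^2)^{1/2}$.

\subsection{Details of the Basic Estimates}\label{sec31}

Equation \eqref{grad} gives
$e_t=\dv(m_t\nabla m+\alpha\Gamma\nu\nabla\nu)-m_t^2-\alpha\Gamma|\nabla\nu|^2$, so $E$
is nonincreasing. Set $m_*=(1+\alpha/\beta)^{1/2}$. For $|m|\le m_*$ we have
$|\nabla m|^2+\nu^2\lesssim e$. As in Ref.~\cite{gs}, Young's inequality then gives,
for any Lipschitz function $\zeta(x)$,
\begin{equation}\label{loc}
\frac{d}{dt}\int\zeta^2e+\frac12\int\zeta^2\big(m_t^2+\alpha\Gamma|\nabla\nu|^2\big)
\le C\int|\nabla\zeta|^2e .
\end{equation}

\begin{lemma}\label{reg}
Suppose that at time $t_0$ we have $|m|\le m_*$, and that $(m,p)$ and each of its
derivatives are bounded independently of $\ell$. Then the solution is global and
smooth, and $|m|\le m_*$. On $[t_0,t_0+T]$, the solution and each derivative have bounds
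independent of $\ell$. If $|p|\le1$ on that interval, the bounds are also independent
of $T$.
\end{lemma}

\begin{proof}
The system is triangular and parabolic, so local solutions exist~\cite{amann} and a
priori bounds suffice. Since
$m_t=\Delta m+[m_*^2-m^2-\alpha\beta(\psi-1/\beta)^2]m$, the maximum principle gives
$|m|\le m_*$. Next,
\begin{equation}\label{nu}
\nu_t=\Gamma a\Delta\nu+2(\beta p-b)\,m\,m_t .
\end{equation}
Use Eq.~\eqref{loc} with $\zeta=e^{-\dist(x,x_0)}$. On balls of fixed radius, this
bounds $m_t$ and $\nabla\nu$ in $L^2_{x,t}$, and $\nu$ in $L^\infty_tL^2_x$. By the
two-dimensional inequality $\|V\|_{L^4}^2\lesssim\|V\|\,\|V\|_{H^1}$, it also bounds
$\nu$ in $L^4_{x,t}$.

Now take a compactly supported cutoff $\zeta$, put $V=\zeta\nu^2$, and multiply
Eq.~\eqref{nu} by $\zeta^2\nu^3/a$. This gives
\[
\frac{d}{dt}\int\frac{V^2}{a}+c\|\nabla V\|^2\le C\int|\nabla\zeta|^2\nu^4
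+C\|m_t\|_{L^2(\operatorname{supp}\zeta)}\big(1+\|V\|\,\|\nabla V\|\big).
\]
Gronwall's inequality bounds $V$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$, and hence $\nu$
locally in $L^8_{x,t}$.

We finish with the local linear parabolic estimates~\cite{lsu}. Since
$m_t-\Delta m=O(1+\nu^2)$ lies in $L^4$, so does $m_t$, and $m$ is H\"older continuous.
Then $\nu_t-\Gamma a\Delta\nu\in L^{8/3}$, so $\nu$ is H\"older continuous. Schauder
estimates, applied alternately to the two equations, bound all derivatives. If
$|p|\le1$, this last paragraph applies directly on every unit cylinder.
\end{proof}

The second estimate limits the growth rate of perturbations. It is here that the
condition $\gamma<1$ takes the place of a comparison principle.

\begin{lemma}\label{stab}
There is $\kappa\in(0,1)$ with the following property, on a torus or on the plane. Let
$(m,p)$ solve Eq.~\eqref{grad}. Let $(\bar m,\bar p)$ satisfy
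\[
\bar m_t=\Delta\bar m-\bar F_m+f_1,\qquad \bar p_t=\Gamma\Delta(\bar\nu+f_2),
\]
where bars denote evaluation at $(\bar m,\bar p)$. Put $r=m-\bar m$ and $q=p-\bar p$.
Suppose that $q=\dv J$ with $J_t=\Gamma\nabla(\nu-\bar\nu-f_2)$, and let $w>0$ be an
integrable weight with $|\nabla w|\le\kappa w$. If $|m|,|\bar m|\le m_*$ and
$|p|,|\bar p|\le\kappa$, then $\cN_w=\int w\,(r^2+\alpha|J|^2/\Gamma)$ obeys
\begin{equation}\label{st}
\frac{d\cN_w}{dt}+c\int w\big(|\nabla r|^2+q^2\big)\le\frac{5\lambda}{2}\,\cN_w
+C\int w\,(f_1^2+f_2^2).
\end{equation}
If $p$ and $\bar p$ are only bounded, the same holds with a larger constant in place of
$5\lambda/2$.
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{align*}
\frac12\frac{d\cN_w}{dt}={}&-\int w|\nabla r|^2
-\int w\big[(F_m-\bar F_m)r+(F_p-\bar F_p)q\big]+\int w\,(\alpha qf_2-rf_1)\\
&-\int\nabla w\cdot\big[r\nabla r+\alpha(\nu-\bar\nu-f_2)J\big].
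\end{align*}
The first bracket is the Hessian form of $F$ in the direction $(r,q)$, averaged over
the segment between the two states. At $p=0$ this form is
\[
(3m^2-\lambda)r^2-4\alpha b\,mrq+\alpha aq^2\ \ge\ -\lambda r^2+\frac\alpha3q^2
+\Big[3(mr)^2-4\alpha b\,(mr)q+\frac{2\alpha}3q^2\Big].
\]
The last bracket has discriminant $8\alpha(\gamma-1)<0$, so it is nonnegative. For
$|p|\le\kappa$, the form changes by $O(\kappa)(r^2+q^2)$. Since
$|\nu-\bar\nu|\lesssim|r|+|q|$, the $\nabla w$ term is at most
$C\kappa\int w(|\nabla r|^2+r^2+q^2+|J|^2+f_2^2)$. Young's inequality and a small
$\kappa$ give Eq.~\eqref{st}. For merely bounded $p,\bar p$, the inequality
$F_{pp}\ge\alpha$ shows that the form is at least $-Cr^2+\alpha q^2/2$, and the same
argument applies.
\end{proof}

\subsection{Results for the Early Stages}\label{sec32}

Let $y=e^{\lambda t}e^{t\Delta}m(\cdot,0)$ be the solution of the linearized equation.
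We define
\[
t_\ell=\ell^2+\lambda^{-1}\ln\ell,\qquad s=t-t_\ell,\qquad \delta=e^{\lambda s},\qquad
y(x,t)=\ell\delta\;g_\ell(x/\ell,\,t/\ell^2).
\]
The function $g_\ell(\cdot,\hat t)$ does not depend on the parameters. Its Fourier
coefficient at $k\in(2\pi/R)\mathbb Z^2$ is
\[
e^{-\hat t|k|^2}\,\hat\varrho(k/\ell)\,R^{-2}\ell^{-1}\sum_j\omega_je^{-ik\cdot j/\ell},
\]
and has variance $R^{-2}|\hat\varrho(k/\ell)|^2e^{-2\hat t|k|^2}$. This gives tightness
in $C^4(\T\times[\frac12,2])$. By the central limit theorem, $g_\ell$ converges in law
in that space to the heat evolution of white noise, whose value at $\hat t=1$ is $g$.
By Skorokhod's theorem we may take the convergence to be almost sure. We fix such a
realization, with zero a regular value of $g$. The rest of the proof of the Theorem is
deterministic.

\begin{proposition}\label{onset}
At the time $t=t_\ell+\sqrt\ell$, we have
$m(\ell\,\cdot,t)\to\sqrt\lambda\operatorname{sgn}g$ in $L^2(\T)$ and
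$\limsup E(t)/\ell\le\sigma|\Sigma_0|$.
\end{proposition}

The difficulty is the energy bound. It excludes multiple walls, as well as free energy
stored in the composition field. The proof has five steps.

\medskip\noindent\textit{Step 1: An approximate solution.}
The function $\Phi(y)=y(1+y^2/\lambda)^{-1/2}$ satisfies
$\lambda y\Phi'=\Phi(\lambda-\Phi^2)$. We take
\[
\bar m=\Phi(y),\qquad \bar p=p_1+p_2,\qquad p_1=e^{\Gamma t\Delta}p(\cdot,0),\qquad
p_2=-\Gamma b\int_0^t\Delta(\bar m^2)\,dt'.
\]
Up to a constant in $f_2$, the residuals in Lemma~\ref{stab} are
\[
f_1=-\Phi''(y)|\nabla y|^2+\bar m\,(\alpha\beta\bar p^2-2\alpha b\bar p),\qquad
f_2=-\beta\bar m^2p_1-a(\bar m)\,p_2 .
\]
Initially $r=O(\eta^3)$ and $q=0$, and we set $J=0$.

At all times $|p_1|\lesssim\eta$, and
$|y|+|\nabla y|+|\Delta y|\lesssim\eta e^{\lambda t}=\ell^2\delta$. Hence
\begin{equation}\label{early}
|f_1|+|f_2|+|p_2|\lesssim\ell^4\delta^2\qquad\text{for }t\le\tfrac34\ell^2 .
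\end{equation}
For $\frac12\ell^2\le t\le t_\ell$ we have the better bounds $|y|\lesssim\ell\delta$,
$|\nabla y|\lesssim\delta$ and $|\Delta y|\lesssim\delta/\ell$. Also
$|\Phi''|+|(\Phi^2)''|\lesssim\langle y\rangle^{-4}$ and
$|(\Phi^2)'|\lesssim|y|\langle y\rangle^{-4}$. It follows that
\begin{equation}\label{mid}
|\Phi''||\nabla y|^2+|\Delta(\bar m^2)|\lesssim\delta^2\langle y\rangle^{-4},\qquad
\int\langle y\rangle^{-4}dx\lesssim\ell/\delta .
\end{equation}
The integral bound is trivial for $\ell\delta\le1$. For $\ell\delta>1$ we have
$t/\ell^2\to1$, and it holds because $\{|g_\ell|\le h\}$ has area $O(h)$.

For $t\ge\frac34\ell^2$, both $p_1$ and the part of $p_2$ that comes from
$t'\le\frac12\ell^2$ are $O(\ell^2e^{-\lambda\ell^2})$. This is exponentially smaller
than $\delta^2$. Integrating Eq.~\eqref{mid} in time, we obtain
\begin{equation}\label{res}
\|(f_1,f_2,\bar p)\|_{L^\infty}\lesssim\delta^2,\qquad
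\|(f_1,f_2,\bar p)\|^2\lesssim\ell\delta^3\qquad
\text{for }\tfrac34\ell^2\le t\le t_\ell .
\end{equation}

\medskip\noindent\textit{Step 2: The error up to the onset of ordering.}
We apply Lemma~\ref{stab} with $w=e^{-\kappa\dist(x,x_0)}$ and with $w=1$, for as long
as $s\le0$ and $|p|,|\bar p|\le\kappa$. The amplification from $t'$ to $t$ is
$[\delta(t)/\delta(t')]^{5/2}\le\delta(t')^{-5/2}$. By Eq.~\eqref{early}, the initial
error and all times $t'\le\frac34\ell^2$ therefore contribute
\[
O\big(\ell^7\eta^{7/2}+\ell^{10}\delta(\tfrac34\ell^2)^{3/2}\big)=O(e^{-\lambda\ell^2/4}).
\]
The later sources in Eq.~\eqref{res} grow as $\delta^4$ and $\ell\delta^3$, both faster
than $\delta^{5/2}$. Hence, uniformly in $x_0$ and for $t\ge1$ in the second bound,
\begin{equation}\label{err}
\cN_w\lesssim\delta^4+e^{-\lambda\ell^2/4},\qquad
\cN_1+\int_{t-1}^t\big(\|\nabla r\|^2+\|q\|^2\big)\,dt'
\lesssim\ell\delta^3+e^{-\lambda\ell^2/4}.
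\end{equation}

While $|p|\le\kappa$, Lemma~\ref{reg} bounds $\nabla p$ uniformly. Averaging
$p=\bar p+\dv J$ against a mollifier of width $h<1$ gives
\[
|p(x_0)|\lesssim h+\|\bar p\|_{L^\infty}+h^{-2}\cN_w^{1/2}.
\]
Choose $h$ small, and then $s_0<0$ independent of $\ell$. For large $\ell$ this gives
$|p|,|\bar p|\le\kappa/2$ as long as $s\le s_0$. By continuity, Eq.~\eqref{err} holds
for all $s\le s_0$. By Lemma~\ref{reg}, all derivatives of the solution are then
bounded uniformly in $\ell$ on each range $s\le s_1$, for any fixed $s_1$.

\medskip\noindent\textit{Step 3: Near a nodal line the solution is planar and odd.}
Let $\Sigma^\ell=\{y(\cdot,t_\ell)=0\}$. The curves $\Sigma^\ell/\ell$ converge in $C^2$
to $\Sigma_0$. Take $x_\ell\in\Sigma^\ell$ with $x_\ell/\ell\to x_\infty$. Move the
origin to $x_\ell$, and let $z$ be the coordinate along $\nabla g(x_\infty)$. Replace
$s$ by the local time $s+\lambda^{-1}\ln|\nabla g(x_\infty)|$. Then
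$y\to e^{\lambda s}z$ locally in $C^2$, and by dominated convergence
\[
\bar m\to m^\circ=\Phi(e^{\lambda s}z),\qquad
\bar p\to p^\circ=-\Gamma b\int_{-\infty}^s\partial_z^2\big[(m^\circ)^2\big]\,ds'.
\]
Along a subsequence, $(m,p)$ converges locally smoothly and $J$ converges weakly. The
limit solves Eq.~\eqref{grad} on $\mathbb R^2\times\mathbb R$, and is bounded with its
derivatives on each range $s\le s_1$. For all sufficiently negative $s$, and for every
center $x_0$ of the weight, it satisfies
\begin{equation}\label{anc}
\begin{gathered}
|p|\le\kappa,\qquad p-p^\circ=\dv J,\qquad J_s=\Gamma\nabla\big(\nu+b(m^\circ)^2\big),\\
\int w\big[(m-m^\circ)^2+|J|^2\big]\le Ce^{4\lambda s}.
\end{gathered}
\end{equation}

There is only one such solution. Given two, apply Lemma~\ref{stab} to their
difference, with $f_1=f_2=0$ and with the difference of their fields $J$. This gives
$\cN_w(s)\lesssim e^{5\lambda(s-s')/2}e^{4\lambda s'}$, which tends to zero as
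$s'\to-\infty$. So the two agree at early times. By the last part of
Lemma~\ref{stab}, they agree at all times.

The conditions \eqref{anc} are invariant under translations perpendicular to $z$, and
under the reflection $(z,m)\to(-z,-m)$. The unique solution $\mathcal U$ therefore
depends only on $(z,s)$, with $m$ odd and $p$ even. Uniqueness also shows that the
convergence holds without subsequences, uniformly along $\Sigma^\ell$.

Moreover, $\mathcal U$ has $m\ge0$ for $z>0$. At early times, $m_s=m_{zz}+cm$ with
$c\le\lambda+C\kappa$. The negative part $m_-$ vanishes at $z=0$. After decreasing
$\kappa$ at the outset if necessary, it obeys
\[
\frac{d}{ds}\int_{z>0}wm_-^2\le\frac{5\lambda}{2}\int_{z>0}wm_-^2 .
\]
Since $m_-\le|m-m^\circ|$ for $z>0$, Eq.~\eqref{anc} forces $m_-=0$ at early times.
The maximum principle preserves this afterwards.

\medskip\noindent\textit{Step 4: The energy stays near the nodal lines.}
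Fix $s'\le s_0$ and put $\delta=e^{\lambda s'}$. By Eqs.~\eqref{res} and \eqref{err},
there is a time $t'\in[t_\ell+s'-1,\,t_\ell+s']$ at which
$\|r\|_{H^1}^2+\|p\|^2\lesssim\ell\delta^3$. At this time
\[
e\lesssim|\nabla r|^2+r^2+p^2+\langle y\rangle^{-4},
\]
so $E(t')\lesssim\ell/\delta$ by Eq.~\eqref{mid}. Also
$|y|\gtrsim\delta\dist(x,\Sigma^\ell)$ wherever this distance exceeds one. The energy
at distance more than $\rho\ge1$ from $\Sigma^\ell$ is therefore
$O(\ell\delta^3+\ell\delta^{-4}\rho^{-3})$.

Apply Eq.~\eqref{loc} with $\zeta$ rising from $0$ to $1$ between the distances $\rho$
and $2\rho$. For fixed $s\ge s_0$, we get
\[
\limsup_{\ell\to\infty}\frac1\ell\int_{\dist>2\rho}e(x,t_\ell+s)\,dx
\lesssim\delta^3+\frac{1}{\delta^4\rho^3}+\frac{s-s'+1}{\delta\rho^2}.
\]
The energy within distance $2\rho$ is given by Step 3. Let $\rho\to\infty$, and then
$s'\to-\infty$. With $\cE(s)=\int e\,dz$ the energy of $\mathcal U$, we find
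\begin{equation}\label{elim}
\lim_{\ell\to\infty}\frac{E(t_\ell+s)}{\ell}
=\int_{\Sigma_0}\cE\big(s+\lambda^{-1}\ln|\nabla g|\big)\,dl<\infty .
\end{equation}
If $\Sigma_0$ is empty, then $|y|\gtrsim\ell\delta$ everywhere and the limit is zero.
Steps 3 and 5 are not needed in that case.

\medskip\noindent\textit{Step 5: The planar solution relaxes to one wall.}
We show that $\lim_{s\to\infty}\cE(s)\le\sigma$. By Eq.~\eqref{elim}, $\cE(s_1)<\infty$
for some $s_1$. Use Eq.~\eqref{loc} with $\zeta=e^{-h|z|}$ and let $h\to0$. This shows
that $\cE$ is nonincreasing after $s_1$, and that
$\mathcal D=\int(m_s^2+\nu_z^2)\,dz$ is integrable in time. Choose times
$s_n\to\infty$ with $s_n\mathcal D(s_n)\to0$. All limits in the next three paragraphs
are taken along these times.

The field $\nu$ is bounded in $L^2$, and $\nu_z\to0$ in $L^2$. So $\nu\to0$ uniformly,
and also weakly in $L^2$. We have $p(s)-p(s_1)=I_z$, where
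$I=\Gamma\int_{s_1}^s\nu_z\,ds'$ satisfies $\|I\|\lesssim\sqrt s$ for large $s$. Hence
\begin{equation}\label{pnu}
\int p\nu\,dz=\int p(s_1)\,\nu\,dz-\int I\nu_z\,dz\to0 .
\end{equation}

By Eq.~\eqref{square}, $m_{zz}-W'(m)=m_s+O(|\nu|)$, which tends to zero in
$L^2_{\rm loc}$. Any sequence of translates of $m$ thus has a subsequence that
converges in $C^1_{\rm loc}$ to a finite-energy solution of $m_{zz}=W'(m)$. Such a
solution has $m_z^2=2W$, so it is a constant $\pm\sqrt\lambda$ or a single equilibrium
wall. Recall that $m(0)=0$ and $m\ge0$ for $z>0$. The limit at the origin is therefore
one wall, and every limit around points $z_n\to+\infty$ is the constant $\sqrt\lambda$.
Consequently, for each $h>0$ there is $\rho$ such that
$|m-\sqrt\lambda|+|m_z|+|p|\le h$ on $z\ge\rho$ for all large $n$.

Near its nondegenerate minimum, $F\le(m-\sqrt\lambda)F_m+pF_p$. For small $h$, an
integration by parts then gives
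\[
\int_\rho^\infty e\,dz\le-\big[(m-\sqrt\lambda)\,m_z\big]_{z=\rho}
-\int_\rho^\infty(m-\sqrt\lambda)\,m_s\,dz+\alpha\int_\rho^\infty p\nu\,dz
\le h^2+o(1).
\]
Here we used Eq.~\eqref{pnu}, the evenness of $p\nu$, and $\int_0^\rho p\nu\to0$. The
energy on $[-\rho,\rho]$ tends to at most $\sigma$. Thus $\lim\cE\le\sigma+2h^2$ for
every small $h$, as claimed.

\medskip
We can now finish the proof of Proposition~\ref{onset}. Since $E$ is nonincreasing,
Eq.~\eqref{elim} and Step 5 give the energy bound. For the pattern, take $t'$ from
Step 4 with $s'=s_0$. Then $\|r(t')\|^2=O(\ell)$, and
\[
\|m(t_\ell+\sqrt\ell)-m(t')\|^2\le(t_\ell+\sqrt\ell-t')\,E(t')=O(\ell^{3/2}).
\]
Both are $o(\ell^2)$, while $\Phi(y(\ell x,t'))\to\sqrt\lambda\operatorname{sgn}g(x)$
almost everywhere. \qed

\section{Late Stages and Motion of Domain Walls}\label{sec4}
\subsection{Details of the Relative Energy}\label{sec41}

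In this section we put $\eps=1/\ell$, and we use the macroscopic variables $x/\ell$ and
$t/\ell^2-1$, again called $x$ and $t$. With $\theta=\nu/\eps$, the equations on $\T$
are
\begin{equation}\label{macro}
\eps m_t=\eps\Delta m-F_m/\eps,\qquad p_t=\eps\Gamma\Delta\theta,\qquad
p=P(m)+\eps\theta/a .
\end{equation}
The former $E/\ell$ becomes $E_\eps=\int e_\eps$, with
$e_\eps=\frac\eps2|\nabla m|^2+F/\eps$. It satisfies
\[
\frac{dE_\eps}{dt}=-\eps\|m_t\|^2-\alpha\Gamma\eps\|\nabla\theta\|^2 .
\]
We only consider solutions with $|m|\le m_*$ and $E_\eps$ bounded. For these,
\begin{equation}\label{small}
\|G(m)\|+\|p\|+\eps\|\theta\|\lesssim\sqrt\eps .
\end{equation}

Let $\Sigma(t)$, $t_1\le t\le t_2$, be a smooth family of disjoint closed curves, with
sign pattern $\chi$, that moves with velocity $M$ times the curvature. Let $d$ be the
signed distance to $\Sigma(t)$, positive where $\chi=1$. Choose $r_0$ so that $d$ is
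smooth for $|d|<3r_0$. In that tube, $d_t$ equals $M\Delta d$ evaluated at the nearest
point of $\Sigma(t)$.

Let $v$ be a smooth function that equals $d_t$ for $|d|\le r_0$ and vanishes for
$|d|\ge2r_0$. Let $\Xi=\Xi_0(d)$, where $\Xi_0$ is smooth and odd. We require that
$\Xi_0'$ equals $1-d^2$ near zero, is nonincreasing in $|d|$, and vanishes for
$|d|\ge r_0$. We define
\[
\xi=\nabla\Xi,\qquad B=-v\nabla d,\qquad D_t=\partial_t+B\cdot\nabla .
\]
If there are no curves, we take $\Xi=\chi$ and $v=0$. Since $v$ and $\nabla d$ are
constant along normals on the support of $\xi$, these fields satisfy
\begin{equation}\label{geo}
\begin{gathered}
D_t\Xi=0,\qquad(\xi\cdot\nabla)B=0,\qquad \Xi^2\lesssim1-|\xi|^2\lesssim\Xi^2,\\
\dv\xi=v/M+O(|\Xi|),\qquad B=-v\xi+O(\Xi^2).
\end{gathered}
\end{equation}

Put $\phi(m)=\int_0^mG$ and $\phi_+(m)=\int_0^m\max(G,0)$, so that
$|\phi_+|\le\sigma/2$. Following Ref.~\cite{fls}, we measure the distance from the
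curves by
\[
H=\int h,\qquad h=e_\eps-\xi\cdot\nabla\phi(m),\qquad
Y=\int\Big(\frac\sigma2\chi-\phi_+(m)\Big)\,\Xi\ \ge0 .
\]
With $X=\sqrt\eps\,\nabla m-G\xi/\sqrt\eps$, we have
$h=\frac12|X|^2+(1-|\xi|^2)G^2/2\eps+\alpha\eps\theta^2/2a$. Therefore
\begin{equation}\label{coer}
|X|+\frac{|\Xi G|}{\sqrt\eps}+\sqrt\eps\,|\theta|\lesssim\sqrt h,\qquad
\eps\nabla m=G\xi+O(\sqrt{\eps h}),\qquad G=\eps\,\xi\cdot\nabla m+O(\sqrt{\eps h}).
\end{equation}
Note also that $H=E_\eps+\int\phi(m)\dv\xi$ and $\int\chi\dv\xi=-2|\Sigma|$. In view of
Eq.~\eqref{small}, it follows that at a given time
\begin{equation}\label{equiv}
H+Y\to0\quad\Longleftrightarrow\quad m\to\sqrt\lambda\,\chi\ \text{in }L^2\ \text{ and }
\ \limsup E_\eps\le\sigma|\Sigma| .
\end{equation}
In that case $E_\eps\to\sigma|\Sigma|$, because $H\ge0$.

\begin{proposition}\label{rel}
For $t_1\le t'\le t\le t_2$, we have
$(H+Y)(t)\le C\,[(H+Y)(t')+\sqrt\eps\,]$, with $C$ independent of $\eps$, $t'$ and $t$.
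\end{proposition}

The new ingredient, compared with Ref.~\cite{fls}, is a correction to $H$. It is
obtained by testing the conservation law with the chemical potential profile of a
moving wall, written as a function of $m$.

\begin{proof}
Let $u=D_tm$ and $Z=\eps\Gamma\nabla\theta+pB$, so that $\dv Z=p_t+\dv(pB)$.

\smallskip\noindent\textit{Step 1: An identity for $dH/dt$.}
Differentiation gives
\[
\frac{dH}{dt}=-\eps\|m_t\|^2-\alpha\Gamma\eps\|\nabla\theta\|^2+\int Gm_t\dv\xi
-\int\xi_t\cdot\nabla\phi .
\]
From $D_t\Xi=0$ we get $-\xi_t=(B\cdot\nabla)\xi+(\nabla B)^{T}\xi$. The vector field
$(B\cdot\nabla)\xi+\xi\dv B-(\xi\cdot\nabla)B-B\dv\xi$ is divergence-free, and hence
orthogonal to $\nabla\phi$. Also $\nabla B:\xi\otimes\xi=0$. Thus
\begin{align*}
-\int\xi_t\cdot\nabla\phi
&=\int\nabla B:(\xi\otimes\nabla\phi+\nabla\phi\otimes\xi)
+\int(B\dv\xi-\xi\dv B)\cdot\nabla\phi\\
&=\int\nabla B:(\eps\nabla m\otimes\nabla m-X\otimes X)
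+\int(B\dv\xi-\xi\dv B)\cdot\nabla\phi .
\end{align*}
Multiplying the first of Eqs.~\eqref{macro} by $B\cdot\nabla m$, and using
$F_p/\eps=\alpha\theta$, we obtain
\[
\eps\int\nabla B:\nabla m\otimes\nabla m=\int e_\eps\dv B-\eps\int m_t\,B\cdot\nabla m
-\alpha\int pB\cdot\nabla\theta-\alpha\int p\theta\dv B .
\]
The terms $\int(h\dv B-\nabla B:X\otimes X)$ are $O(H)$. Altogether,
\begin{equation}\label{id}
\frac{dH}{dt}=\int(G\dv\xi-\eps m_t)\,u-\alpha\int Z\cdot\nabla\theta
-\alpha\int p\theta\dv B+O(H).
\end{equation}

\smallskip\noindent\textit{Step 2: The three terms.}
Put $k=1/M-1$. Equations \eqref{geo} and \eqref{coer} give
$G\dv\xi-\eps m_t=-\eps u+kvG+O(\sqrt{\eps h})$. The first term of Eq.~\eqref{id} is
therefore
\begin{equation}\label{a1}
-\eps\|u\|^2+k\int vGu+O\big(\|u\|\sqrt{\eps H}\big).
\end{equation}

For the second term, define $Q(m)=\int_0^mP/G$. This function is smooth, because
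$P/G=-b\sqrt{2/[a(a-\gamma)]}$. By Eqs.~\eqref{geo} and \eqref{coer},
\[
pB=-vP\xi+O(\sqrt{\eps h}),\qquad
\eps\nabla(vQ)=vP\xi+O(\sqrt{\eps h}+\eps).
\]
Since $\eps\Gamma\nabla\theta=Z-pB$, it follows that
\begin{equation}\label{a2}
-\alpha\int Z\cdot\nabla\theta=-\frac{\alpha}{\eps\Gamma}\|Z\|^2
+\frac\alpha\Gamma\int vQ\dv Z+O\big(\|Z\|(\sqrt{H/\eps}+1)\big).
\end{equation}
Now we use the conservation law, together with $p=P+\eps\theta/a$ and
Eq.~\eqref{small}:
\begin{align}
\int vQ\dv Z&=\frac{d}{dt}\int vQp-\int pQ\,D_tv-\int p\,vQ'u\nonumber\\
&=\frac{d}{dt}\int vQp-\int v\,\frac{P^2}{G}\,u
+O\big(\sqrt\eps+\|u\|\sqrt{\eps H}\big).\label{a3}
\end{align}

For the third term, Eq.~\eqref{coer} gives
$p\theta=Q'G\theta+\eps\theta^2/a=\eps\theta\,\xi\cdot\nabla Q+O(h)$. We integrate by
parts and use $\eps|\nabla\theta|\lesssim|Z|+|p|$:
\begin{equation}\label{a4}
\int p\theta\dv B=-\eps\int Q\dv(\theta\,\xi\dv B)+O(H)=O\big(\|Z\|+\sqrt\eps+H\big).
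\end{equation}

\smallskip\noindent\textit{Step 3: The choice of $M$.}
The terms linear in $u$ that remain in Eqs.~\eqref{a1}--\eqref{a3} add up to
$\int vS'(m)\,u$, where
\[
S(m)=\int_0^m\Big(kG-\frac{\alpha}{\Gamma}\,\frac{P^2}{G}\Big).
\]
By Eq.~\eqref{mob}, $S(\pm\sqrt\lambda)=\pm\frac12(k\sigma-\alpha\Lambda/\Gamma)=0$.
This is the only place where the value of $M$ is used. It gives $|S|\lesssim|G|$, and so
\[
\int vS'u=\frac{d}{dt}\int vS-\int S\,(D_tv+v\dv B)=\frac{d}{dt}\int vS+O(\sqrt\eps).
\]
We collect the terms, and absorb the factors $\|u\|$ and $\|Z\|$ by Young's inequality:
\[
\frac{d}{dt}\Big[H-\int v\Big(S+\frac\alpha\Gamma Qp\Big)\Big]+\frac\eps2\|u\|^2
\le C\,(H+\sqrt\eps).
\]
The correction to $H$ inside the bracket is $O(\sqrt\eps)$ by Eq.~\eqref{small}.
Gronwall's inequality then bounds $H(t)+\eps\int_{t'}^t\|u\|^2$ by
$C\,[H(t')+\sqrt\eps\,]$.

Finally, $\chi\Xi=|\Xi|$ and $D_t\Xi=0$, so
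\[
\frac{dY}{dt}=-\int\phi_+'(m)\,u\,\Xi+\int\Big(\frac\sigma2\chi-\phi_+\Big)\Xi\dv B
\le\eps\|u\|^2+CH+CY .
\]
A second use of Gronwall's inequality completes the proof.
\end{proof}

\subsection{Results for the Late Stages}\label{sec42}

\begin{proof}[Proof of the Theorem]
Take $\Sigma(t)=\Sigma_{Mt}$. There are finitely many extinction times
$T_1<T_2<\cdots$, where we set $T_i=\infty$ if there are fewer than $i$ of them. By
Proposition~\ref{onset} and Eq.~\eqref{equiv}, $H+Y\to0$ at a macroscopic time that
tends to zero. Proposition~\ref{rel} then gives $H+Y\to0$ for every $t\in(0,T_1)$.

To pass $T_1$, let $\Sigma'(t)$ consist of the curves that survive this time. Let
$\chi'$ be their pattern, which agrees with $\chi$ outside the vanishing loops, and let
$H',Y'$ be the corresponding errors. The curves move independently of each other, so
$\Sigma'$ is smooth on $[0,T_2)$. At any time $t'\in(0,T_1)$ we already know that
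$m\to\sqrt\lambda\chi$ and $E_\eps\to\sigma|\Sigma|$. Hence
\[
\limsup_{\eps\to0}\,(H'+Y')(t')\le\sigma\big(|\Sigma(t')|-|\Sigma'(t')|\big)
+C\|\chi(t')-\chi'(t')\|_{L^1}.
\]
The right side tends to zero as $t'\uparrow T_1$. Apply Proposition~\ref{rel} to
$\Sigma'$, noting that its constant does not depend on $t'$. This gives $H'+Y'\to0$ for
every $t\in[T_1,T_2)$. By induction, the same holds after each extinction. With
Eq.~\eqref{equiv}, this proves Eq.~\eqref{t1} and the first limit in Eq.~\eqref{t2}.

The second quantity in Eq.~\eqref{t2} is $\eps^{-1}\|p\|^2$ in macroscopic variables.
Since $\eps^{-1}\|p-P\|^2\lesssim H\to0$, we may replace $p$ by $P$. Put
$U(m)=\int_0^mP^2/G$, so that $U(\pm\sqrt\lambda)=\pm\Lambda/2$. By Eqs.~\eqref{coer}
and \eqref{small},
\[
\frac1\eps\int P^2=\int\xi\cdot\nabla U(m)+O(\sqrt H)\ \to\
-\frac\Lambda2\int\chi\dv\xi=\Lambda|\Sigma| .\qedhere
\]
\end{proof}

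\begin{proof}[Proof of the Corollary]
(i) The convergence follows from Eq.~\eqref{t1} and $|m|\le m_*$. As $\tau\to0$, we have
$\chi\to\operatorname{sgn}g$. The signs of two centered Gaussian variables with
correlation coefficient $K$ have correlation $(2/\pi)\sin^{-1}K$. Here
$K\to e^{-|x|^2/8}$ as $R\to\infty$.

(ii) We follow the idea of Arenzon \textit{et al.}~\cite{abcs}, who combined the area
law for loops with the percolation statistics of the initial state. A simply connected
domain at time $\tau$ is the interior of an innermost surviving loop. The flow preserves
nesting, so these loops initially enclosed disjoint discs. Each disc had area greater
than $2\pi\tau$. This proves the upper bound.

For the lower bound, consider first the planar Gaussian field with correlation
$e^{-|x|^2/8}$, which is a rescaled Bargmann-Fock field. We use three known facts about
it. First, a rectangle of fixed shape is crossed by $\{g\ge0\}$ with probability bounded
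below, uniformly in its size (Ref.~\cite{bg}; see also Theorem 1.1 of Ref.~\cite{rv}).
Second, increasing events are positively correlated~\cite{pitt}. Third, circuit events
in two square annuli of size $O(\rho)$ at distance $\rho$ have covariance
$O(\rho^4e^{-\rho^2/8})$ (Theorem 1.12 of Ref.~\cite{rv}).

By the first two facts and symmetry, each of the following events has probability
bounded below: $g\ge0$ on a circuit in $[-2\rho,2\rho]^2\setminus(-\rho,\rho)^2$, and
$g\le0$ on a circuit in $[-4\rho,4\rho]^2\setminus(-3\rho,3\rho)^2$. By the third fact,
both occur together with probability at least $2c_1>0$ for all large $\rho$. Since zero
is a regular value, small displacements of the circuits make the signs strict. The
resulting event is open under uniform convergence of $g$. The periodic field converges
in law to the planar one, locally uniformly. So the event has probability at least $c_1$
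on $\T$ when $R$ is large.

On this event, a nodal loop inside $(-5\rho,5\rho)^2$ separates the two circuits, and it
encloses an area of at least $\rho^2$. Take $\rho^2=4\pi\tau$. The loop then survives at
time $\tau$, and contains a simply connected domain. Disjoint squares give distinct
domains. Hence $n(\tau)\ge c_1\lfloor R/10\rho\rfloor^2\ge c_0R^2/\tau$. Equation
\eqref{law} follows from $\ell^2\tau=M(t-\ell^2)$.
\end{proof}

\section{Conclusion and Outlook}\label{sec5}

We have followed Model C from a disordered initial state through the formation, motion
and extinction of its domain walls. In the weak-noise limit, every composition in the
single-phase ordered region produces the same random pattern. The universality observed
in Ref.~\cite{dsp} for the two-point function thus holds, in this limit, for the whole
pattern and all of its correlation functions. It extends the picture of Hairer, L\^e and
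Rosati~\cite{hlr} in $d=2$ to a system with a conserved field. Once the walls have
formed, the only trace of that field in the pattern is the mobility \eqref{mob2}, which
reflects the drag of a permanent segregation layer.

Several limitations should be kept in mind. The limit $\eta\to0$ is taken first, at
fixed $\tau$ and $R$. The growth law \eqref{law} concerns the limiting pattern, and we
do not treat $t\to\infty$ at a fixed noise amplitude. We obtain the OJK function exactly
only at the onset of coarsening. For $\tau>0$ the correlation function is universal, but
we neither compute it nor prove that it becomes self-similar. Finally, our results are
for the deterministic coarse-grained equations, and not for the lattice model with
spin-exchange kinetics.

Two extensions seem natural. The proof of Proposition~\ref{rel} does not use the
dimension, so a three-dimensional version mainly requires a substitute for
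Lemma~\ref{reg} and a treatment of neck pinches. It would also be useful to test
Eq.~\eqref{mob2} by simulation, since it predicts that an isolated domain loses area at
the rate $2\pi M$, with no adjustable parameter.

\end{document}
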